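\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newcommand{\Sfam}{\mathcal{S}}
\newcommand{\Ffam}{\mathcal{F}}
\newcommand{\Gfam}{\mathcal{G}}
\newcommand{\Lfam}{\mathcal{L}}
\newcommand{\Mfam}{\mathcal{M}}
\newcommand{\Kfam}{\mathcal{K}}
\newcommand{\Qfam}{\mathcal{Q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Tight approximation bounds for highly connected\\
multi-dominating sets in disk graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A node set $S$ of a graph is a $(k,m)$-CDS if it induces a $k$-connected
subgraph and every other node has at least $m$ neighbors in $S$. We determine,
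up to a constant factor, how well a minimum weight $(k,m)$-CDS can be
approximated in disk graphs when $k\le m$ are part of the input. We give a
randomized $O(\log k)$-approximation algorithm for disks of arbitrary radii.
The best earlier factors were $O(k\log n)$ for these graphs and
$O(k^{2/3}\log^2 k)$ for unit disk graphs. We also prove that an
$o(\log k)$-approximation is NP-hard, even if $k=m$ and all radii lie in
$[1,1+\epsilon]$.
\end{abstract}

\section{Introduction}
\label{sec.intro}

In a wireless network without fixed infrastructure, messages are often routed
through a selected set of nodes called a virtual backbone. The backbone should
be cheap to operate, and it should keep working when some of its nodes fail.
Dai and Wu~\cite{DW} modeled these requirements by highly connected
multi-dominating sets. A node set $S$ is \emph{$m$-dominating} if every node
outside $S$ has at least $m$ neighbors in $S$. It is \emph{$k$-connected} if the
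subgraph it induces cannot be disconnected by deleting fewer than $k$ nodes. A
set with both properties is a \emph{$(k,m)$-CDS}. The \emph{weighted
$(k,m)$-CDS problem} asks for a $(k,m)$-CDS of minimum weight in a graph with
nonnegative node weights. We assume $k\le m$ throughout.

Most work on this problem concerns unit disk graphs. For these,
Fukunaga~\cite{Fu} and Shi et al.~\cite{SZMD} obtained the first factors
depending only on $k$, namely $O(k^2\log k)$. Nutov~\cite{N2} later reached
$O(k^{2/3}\log^2 k)$. These results leave two questions. First, what is the
right dependence on $k$? Second, what happens if the devices have different
ranges? The algorithms above use the fact that a node of a unit disk graph has
at most five pairwise nonadjacent neighbors. This fails in \emph{disk graphs},
the intersection graphs of arbitrary closed disks in the plane. The best factor
we know of for disk graphs is the factor $O(k\log n)$ for general
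$n$-node graphs~\cite{N2}.

\subsection{Our results}

We show that the approximability of the problem in disk graphs is
$\Theta(\log k)$.

\begin{theorem}\label{thm.alg}
There is a randomized algorithm that, given a node-weighted disk graph and
integers $1\le k\le m$ for which a $(k,m)$-CDS exists, runs in expected
polynomial time and outputs a $(k,m)$-CDS of expected weight
$O(\log 2k)\cdot\opt$.
\end{theorem}

\begin{theorem}\label{thm.hard}
There is a constant $c>0$ such that, for every $\epsilon>0$, it is NP-hard to
approximate the weighted $(k,k)$-CDS problem within $c\log k$ in disk graphs
with weights in $\{0,1\}$ and radii in $[1,1+\epsilon]$.
\end{theorem}

In both theorems $k$ is part of the input. The algorithm does not need the
disks, and the hardness holds even when they are given.
Theorem~\ref{thm.alg} improves the known factor exponentially even for unit
disk graphs. Theorem~\ref{thm.hard} is in contrast with the two ingredients of
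the problem, each of which has a constant-factor approximation: weighted
$m$-domination in disk graphs (Section~\ref{sec.dom}), and minimum-cost
$k$-connected spanning subgraphs in all graphs~\cite{BN}.

Like earlier algorithms, ours computes an $m$-dominating set and then raises
its connectivity one unit at a time. The proof of Theorem~\ref{thm.hard} shows
that a single such step can already force a logarithmic loss, so optimizing the
steps separately suggests a factor $\log^2k$. We avoid this by paying for the
hard part of all steps at once. We first buy a set that meets both sides of
every small cut many times. This is Nutov's idea of
\emph{inflation}~\cite{N2}, which in his paper costs a factor $O(k\log n)$ in
general graphs. We achieve it at cost $O(\log k)\cdot\opt$, by showing that a
random sample halves the value of an LP. After inflation, the step from
connectivity $\ell$ to $\ell+1$ costs only $O(\opt/(k-\ell))$. For this we use a
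primal-dual algorithm that merges two cuts whenever they have almost the same
neighbors, and pays for all merges at the end with one geometric hitting set.

\subsection{Organization}

Section~\ref{sec.related} reviews earlier work, and Section~\ref{sec.prelim}
collects facts on cuts and on disks. Theorem~\ref{thm.hard} is proved in
Section~\ref{sec.hard}. Section~\ref{sec.sampling} develops the sampling tools,
which Section~\ref{sec.alg} uses to prove Theorem~\ref{thm.alg}.
Section~\ref{sec.conclusion} contains closing remarks.

\section{Related works}
\label{sec.related}

For unit disk graphs, the factor $O(k^2\log k)$ of~\cite{Fu,SZMD} was improved
to $O(k\log k)$ in~\cite{N1}, and to
$\min\{m/(m-k+1),k^{2/3}\}\cdot O(\log^2k)$ in~\cite{N2}. A recent
preprint~\cite{PTAS} gives a PTAS for $k=m=1$ in unit disk graphs. In general
graphs the problem contains set cover. We know of no earlier superconstant
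lower bound for disk graphs with $k\le m$.

Weighted covering by disks has constant-factor approximations based on
quasi-uniform sampling, introduced by Varadarajan~\cite{Va} and sharpened by
Chan et al.~\cite{CGKS}. Bansal and Pruhs~\cite{BP} extended it to multicover.
Our Theorem~\ref{thm.net} extends their result to certain intersections of two
ranges, with a different proof based on the double sampling argument of
Vapnik and Chervonenkis~\cite{VC}. Proving planarity of Delaunay-type graphs by
the Hanani--Tutte theorem is a standard technique; see, e.g.,~\cite{Ke}.

The primal-dual method for uncrossable families is due to Williamson et
al.~\cite{WGMV}, and the harmonic summation over connectivity levels to Goemans
et al.~\cite{GGPSTW}. Lemma~\ref{lem.count} adapts the witness counting
arguments for node weights of Chekuri, Ene, and Vakilian~\cite{CEV} and of
Fukunaga~\cite{Fu}. The LP in Section~\ref{sec.dom} and its reduction to
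multicover are from~\cite{Fu}.

\section{Preliminaries}
\label{sec.prelim}

Let $G=(V,E)$ have weights $w$. For $X\subseteq V$, we write $\Gamma(X)$ for the
set of nodes outside $X$ that have a neighbor in $X$, and put
$X^+=X\cup\Gamma(X)$. Two sets are \emph{nonadjacent} if they are disjoint and
no edge joins them. A set $X$ is \emph{connected} if $G[X]$ is. For a vector
$y$, we write $y(X)=\sum_{v\in X}y(v)$ and $w\cdot y=\sum_v w(v)y(v)$; undefined
coordinates count as zero. For every $y\ge0$, the function
$X\mapsto y(\Gamma(X))$ is submodular.

\subsection{Separations}

A \emph{separation} is a pair $(A,B)$ of nonempty nonadjacent sets. Its
\emph{separator} is $Z=V\setminus(A\cup B)$. Let $\kappa(T)$ be the minimum of
$|Z\cap T|$ over all separations (infinite if there is none).

\begin{lemma}\label{lem.sep}
Let $T$ be $k$-dominating. If a separation $(A,B)$ has $|Z\cap T|<k$, then both
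$A$ and $B$ meet $T$. Hence $T$ is $k$-connected if and only if
$\kappa(T)\ge k$.
\end{lemma}
\begin{proof}
If $A\cap T=\emptyset$, a node of $A$ has $k$ neighbors in $Z\cap T$. The same
holds for $B$. Thus deleting $Z\cap T$ disconnects $G[T]$. Conversely, a
separation of $G[T]$ is also one of $G$.
\end{proof}

Some authors require a $k$-connected set to have more than $k$ nodes. This does
not affect our results, as it suffices to add one cheapest node to the output.

A node \emph{covers} $(A,B)$ if it lies in $Z$. A \emph{link} is a pair of
nodes, and it covers $(A,B)$ if it has one node in $A$ and one in $B$.

\begin{lemma}\label{lem.uncross}
Let $(A,B)$ and $(A',B')$ be separations with
$A\cap A'\ne\emptyset\ne B\cap B'$. Then $(A\cap A',B\cup B')$ and
$(A\cup A',B\cap B')$ are separations. Each node covers the same number of the
two new separations as of the two old ones, and each link covers at most as
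many. In particular, if both old separators contain exactly $\kappa(T)$ nodes
of $T$, so do both new ones.
\end{lemma}
\begin{proof}
Encode a separation by the function equal to $1$ on $A$, $0$ on $Z$, and $-1$ on
$B$. The new separations are the pointwise minimum and maximum of the old ones.
A node covers a separation if its value is $0$, and a link does if its two
values differ by $2$. The claims follow.
\end{proof}

\subsection{Sparse families}

Let $\Sfam$ be a family of subsets of $\Omega$. The \emph{trace} of
$Y\in\Sfam$ on $W\subseteq\Omega$ is $Y\cap W$.

\begin{definition}
$\Sfam$ is \emph{sparse} if, on every $W\subseteq\Omega$, it has at most $5|W|$
distinct traces of size two.
\end{definition}

\begin{lemma}[\cite{AKP,DEG}]\label{lem.known}
There is a constant $c_0$ such that every sparse family $\Sfam$ on $\Omega$ has
the following properties.
\begin{itemize}
\item[(i)] On every $W\subseteq\Omega$, it has at most $c_0|W|s^{11}$ distinct
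nonempty traces of size at most $s$.
\item[(ii)] Let $z\ge0$ be a rational vector and $\mu>0$. If
$Y_1,\dots,Y_q\in\Sfam$ satisfy $\mu\le z(Y_i)<2\mu$ and
$z(Y_i\triangle Y_j)>\mu/2$ for $i\ne j$, then $q\le c_0z(\Omega)/\mu$.
\end{itemize}
\end{lemma}

Part (i) is due to Ackerman, Keszegh, and P\'alv\"olgyi~\cite{AKP}. The shallow
packing lemma of Dutta, Ezra, and Ghosh~\cite{DEG} says that, under (i), members
of size at most $s$ with pairwise symmetric differences larger than $\delta$
number $O(|\Omega|s^{11}/\delta^{12})$. Part (ii) follows by replacing each $v$
with a number of copies proportional to $z(v)$, which preserves (i).

A family is \emph{strongly laminar} if any two members are nested or
nonadjacent. The next lemma is the only place where the analysis of our
algorithm uses disks.

\begin{lemma}\label{lem.geom}
Let $G$ be a disk graph and $\Omega\subseteq V$. The following families are
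sparse.
\begin{itemize}
\item[(a)] $\{\{v\}^+\cap\Omega : v\in V\}$.
\item[(b)] $\{\Gamma(K)\cap\Omega : K\in\Kfam\}$, where $\Kfam$ is a strongly
laminar family of connected sets.
\item[(c)] For a family $\Qfam$ of pairwise nonadjacent subsets of
$V\setminus\Omega$, the family of all $Y$ such that three distinct members of
$\Qfam$ each contain a connected set $K$ with $\Gamma(K)\cap\Omega=Y$.
\end{itemize}
\end{lemma}
\begin{proof}
By a perturbation that preserves $G$, we may assume that the centers are
distinct. Draw each node at its center. Suppose that the disks $y,a$ meet, the
disks $y',a'$ meet, and the segments $ya$ and $y'a'$ have a common point. By the
triangle inequality $|ya'|+|y'a|\le|ya|+|y'a'|$, and the right side is at most
the sum of the four radii. Therefore
\begin{equation}\label{eq.cross}
\text{the disks $y,a'$ meet, or the disks $y',a$ meet.}
\end{equation}
Fix $W\subseteq\Omega$, and regard the traces of size two as edges on $W$. By
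the Hanani--Tutte theorem, a graph is planar if it has a drawing in which any
two edges without a common end cross an even number of times. We put all curves
below in general position by a perturbation that fixes their ends and keeps
disjoint curves disjoint.

For (a), draw the edge $\{u,v\}=\{a\}^+\cap W$ along the segments $ua$ and $av$.
By~\eqref{eq.cross}, edges without a common end do not meet. So there are at
most $3|W|$ edges.

Next let $K$ be connected, with $K\cap W=\emptyset$ and
$\Gamma(K)\cap W=\{u,v\}$. A \emph{curve of $K$} follows a $u$--$v$ path whose
inner nodes lie in $K$. Let $K'$ be another such set, nonadjacent to $K$, whose
pair $\{u',v'\}$ is disjoint from $\{u,v\}$. No disk of $K'$ meets a disk of
$K\cup\{u,v\}$, and vice versa. By~\eqref{eq.cross}, the curves of $K$ and $K'$
are disjoint.

For (b), choose one $K\in\Kfam$ for each edge. If $K\subseteq K'$ and
$K\cap W=K'\cap W$, then $\Gamma(K)\cap W\subseteq\Gamma(K')\cap W$, so two such
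chosen sets coincide. Hence the nonempty sets $K\cap W$ are distinct and
laminar, and there are at most $2|W|$ of them. The chosen sets that avoid $W$
are pairwise nonadjacent, so their curves give a planar graph with at most
$3|W|$ edges.

For (c), each edge has three curves, from three distinct members of $\Qfam$.
Draw it by the first. Consider two edges without a common end, with curves
$\alpha_i$ from $Q_i$ and $\beta_j$ from $Q'_j$. The curves $\alpha_i$ and
$\beta_j$ are disjoint unless $Q_i=Q'_j$. If $Q_1=Q_1'$, choose $j\in\{2,3\}$
with $Q'_j\ne Q_2$. The closed curves $\alpha_1\cup\alpha_2$ and
$\beta_1\cup\beta_j$ cross an even number of times, and they meet only in
$\alpha_1\cap\beta_1$. So the graph is again planar.
\end{proof}

\section{Hardness of the weighted problem}
\label{sec.hard}

We reduce from set cover, which is NP-hard to approximate within a constant
times the logarithm of the instance size~\cite{RS}. Let the elements be
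$1,\dots,N$, and number the nonempty sets from $1$. By adding copies of
singletons, we may assume that every element lies in exactly $f$ sets. There are
$M=Nf$ incidences. Incidence $i$ joins an element $a(i)$ to a set $J(i)$. Put
\[
\mu=M(N+2)+1,\qquad k=2M\mu+M(N+1)-f+1 .
\]

Each incidence is represented by a left disk and a right disk. Their position
encodes $J(i)$, and their radii encode $a(i)$. Let $\epsilon\le1$ be rational,
and put
\[
\delta=\frac{\epsilon}{100M},\qquad \gamma=\frac{\delta}{100M},\qquad
t_i=\Bigl(J(i)+\frac{i}{10M}\Bigr)\gamma .
\]
The $t_i$ are distinct and at most $\delta/50$. Let $e=(-5/13,-12/13)$ and
$e'=(5/13,-12/13)$. For $t\ge0$, let $D(t)$ be the disk with center $(0,t)$ and
radius $1+12t/13$. It touches the line $\langle e,p\rangle=1$ at a point $q(t)$,
and $|q(t)-q(t')|=5|t-t'|/13$. Let $L(t,j)$ be the disk of radius $1+j\delta$
that touches this line at $q(t)$ from the other side. Let $R(t,j)$ be its mirror
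image in the vertical axis. The instance consists of the following disks.

\begin{center}
\begin{tabular}{llc}
name & disk & copies\\ \hline
left disk $L_i$ & $L(t_i,a(i))$ & $\mu$\\
right disk $R_i$ & $R(t_i,N+1-a(i))$ & $\mu$\\
connector $C_i$ & $D(t_i)$ & $2\mu-1$\\
marker $H_j$, $1\le j\le N$ & unit disk centered at $(4+(2j-1)\delta)e$ & $M$\\
marker $H'_j$, $1\le j\le N$ & unit disk centered at $(4+(2j-1)\delta)e'$ & $M$\\
relay of set $J$ & $D(J\gamma)$ with radius increased by $\gamma^2/100$ & $1$\\
frame disks & unit disks centered at $(x,1)$ and $(\pm3,y)$, & $k$\\
 & for integers $|x|\le3$ and $-3\le y\le0$ &
\end{tabular}
\end{center}

Relays have weight $1$. All other nodes have weight $0$, and they form a set
$T$. The copies of left and right disks are the \emph{inner nodes}. All radii
lie in $[1,1+\epsilon]$.

\begin{lemma}\label{lem.adj}
The inner nodes form a clique. Apart from left and right disks, $L_i$ meets
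exactly $C_i$, $H_1,\dots,H_{a(i)}$, and the relay of $J(i)$, while $R_i$ meets
exactly $C_i$, $H'_1,\dots,H'_{N+1-a(i)}$, and the relay of $J(i)$. The frame is
connected, and every connector, marker, and relay meets a frame disk.
\end{lemma}
\begin{proof}
All radii are at most $1.01$. The centers of the left disks, right disks,
markers $H_j$, and markers $H'_j$ lie within $0.02$ of $2e$, $2e'$, $4e$, and
$4e'$, respectively. Those of the connectors and relays lie within $0.02$ of the
origin. We have $|2e-2e'|<1.6$, $|4e'-2e|>2.9$, and $|4e-(-3,-3)|<1.7$, and all
frame centers are farther than $2.2$ from $2e$. By symmetry, it remains to
compare $L_i$ with the markers $H_j$, the connectors, and the relays.

The center of $L_i$ is within $\delta/25$ of $(2+a(i)\delta)e$. So its distance
from the center of $H_j$, minus the two radii, is within $\delta/25$ of
$(2j-1-2a(i))\delta$. This is negative exactly when $j\le a(i)$.

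The distance between the disks $D(t)$ and $L_i$ is $\sqrt{\rho^2+\Delta^2}-\rho$,
where $\rho\in[2,3]$ is the sum of their radii and $\Delta=5|t-t_i|/13$. It lies
between $(t-t_i)^2/50$ and $(t-t_i)^2$. Hence $C_i$ is the only connector that
meets $L_i$. Finally, $|J\gamma-t_i|$ is at most $0.1\gamma$ if $J=J(i)$, and at
least $0.9\gamma$ otherwise. This settles the relays.
\end{proof}

Let $B_a$ consist of all copies of $L_i$ and $R_i$ with $a(i)=a$.

\begin{lemma}\label{lem.hardcuts}
Every nonempty set $B$ of inner nodes has $|\Gamma(B)\cap T|\ge k-1$, with
equality exactly when $B=B_a$ for some element $a$.
\end{lemma}
\begin{proof}
Let $b_i$ be the number of copies of $L_i$ and $R_i$ in $B$, and let $h$ be the
number of markers, without multiplicity, that meet a disk of $B$. By
Lemma~\ref{lem.adj},
\[
|\Gamma(B)\cap T|=2M\mu+\sum_{i:\,b_i>0}(2\mu-1-b_i)+Mh .
\]
Each term of the sum is at least $-1$, with equality only if $b_i=2\mu$. If $B$
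contains copies of just one of $L_i,R_i$ for some $i$, then the sum is at least
$\mu-1-M=M(N+1)$, and the total is at least $k$. Otherwise
$h=N+1+a_{\max}-a_{\min}$, where $a_{\max}$ and $a_{\min}$ are the largest and
smallest $a(i)$ with $b_i>0$. If $a_{\max}>a_{\min}$, the total is at least
$2M\mu-M+M(N+2)\ge k$. If both equal $a$, the sum has at most $f$ terms. The
total is then at least $k-1$, with equality exactly when $B=B_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.hard}]
Let $S$ be a $(k,k)$-CDS. For each element $a$, the set $\Gamma(B_a)$ is the
separator of a separation, because it avoids the frame. By
Lemmas~\ref{lem.sep} and~\ref{lem.hardcuts}, it contains a relay of $S$. So the
relays in $S$ give a set cover.

Conversely, let $S$ consist of $T$ and the relays of a set cover. The frame
$k$-dominates the other relays. Delete fewer than $k$ nodes from $S$. A copy of
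every frame disk survives, so all surviving nodes that are not inner lie in one
component. Suppose that the set $B$ of the other surviving nodes is nonempty.
Then all of $\Gamma(B)\cap S$ was deleted, so $B=B_a$ for some $a$. But
$\Gamma(B_a)\cap S$ consists of $k-1$ nodes of $T$ and at least one relay, a
contradiction.

Thus the two problems have the same optimum. The construction takes polynomial
time, and $\log k=O(\log M)$.
\end{proof}

The same argument shows that $T$ is a $(k-1,k)$-CDS. So Theorem~\ref{thm.hard}
also holds for the problem of raising the connectivity of a $k$-dominating set
from $k-1$ to $k$.

\section{Sampling from sparse families}
\label{sec.sampling}

Let the elements of a set $W$ be colored red or blue. A subset is
\emph{lopsided} if at most a quarter of it is red or at most a quarter of it is
blue. For a family $\Sfam$ on $W$, an element $v$ is
\emph{$(\lambda,\Lambda)$-skewed} if there are $Y,Y'\in\Sfam$ containing $v$ and
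a lopsided set $J\in\{Y\cap Y',Y\cup Y'\}$ with
$|J|\ge\max\{\lambda,|Y\cup Y'|/\Lambda\}$. We allow $Y=Y'$.

\begin{lemma}\label{lem.skew}
There is a constant $c_1$ with the following property. Let $\Sfam$ be sparse,
let $\Lambda\ge1$ be an integer, and let $0<\epsilon\le1/2$ and
$\lambda\ge c_1\log(\Lambda/\epsilon)$. Under a uniformly random coloring, the
expected number of $(\lambda,\Lambda)$-skewed elements is at most $\epsilon|W|$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem.known}(i), at most $\epsilon|W|/(4s^2)$ elements lie in more
than $(4c_0/\epsilon)s^{14}$ members of size at most $s$. Over all integers
$s\ge1$, this excludes at most $\epsilon|W|/2$ elements. Any other element has at
most $2(4c_0/\epsilon)^2(\Lambda j)^{28}$ candidates $J$ of size $j$. By
Hoeffding's inequality, each is lopsided with probability at most $2e^{-j/8}$.
The sum over $j\ge\lambda$ is at most $\epsilon/2$ if $c_1$ is large.
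\end{proof}

We apply this lemma through the following experiment. Let
$y\in[0,1/(4p)]^\Omega$. \emph{Sampling at rate $p$} means putting each $v$ in a
set $S$ independently with probability $py(v)$. Color $S$ red. Then, for the
analysis only, color each $v\in\Omega\setminus S$ blue independently with
probability $py(v)/(1-py(v))$, which lies between $py(v)$ and $2py(v)$. Let $W$
be the set of colored elements. Then $\Ex|W|=2py(\Omega)$, and given $W$ the
coloring is uniform. Suppose that $X\subseteq\Omega\setminus S$ is fixed before
the blue elements are drawn. Suppose also that each $v\in X$, conditioned on the
earlier choices and on being blue, belongs to a random set $X'$ with probability
at least $1/2$. Then
\begin{equation}\label{eq.ghost}
\Ex\,y(X)\le 2\,\Ex|X'|/p .
\end{equation}

\begin{theorem}\label{thm.net}
Let $\Sfam$ be a sparse family on $\Omega$, let $w\ge0$, and let
$z\in[0,1]^\Omega$ be rational. Suppose we are given \emph{requests} $(Y,Y',b)$,
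where $Y,Y'\in\Sfam$ and $b\ge1$ is an integer, such that
\[
z(Y\cap Y')\ge b,\qquad z(Y\cup Y')\le2z(Y\cap Y'),\qquad
\text{and $Y=Y'$ or $b=1$.}
\]
In randomized polynomial time, we can find a set of expected weight
$O(w\cdot z)$ that contains at least $b$ elements of $Y\cap Y'$ for every
request.
\end{theorem}
\begin{proof}
Order $\Omega$ by nonincreasing weight. We work in rounds $t=0,1,\dots$, and
keep $z$ zero on the elements already bought. At the start of round $t$, every
unsatisfied request, with remaining demand $b$ and $I=Y\cap Y'$, will satisfy
\[
z(I)\ge b,\qquad z(Y\cup Y')\le\Lambda z(I),\qquad\text{where }\Lambda=2^{t+1}.
\]
Let $p=c_2(t+1)$ for a large constant $c_2$. First buy every $v$ with
$z(v)\ge1/(4p)$, and update $z$ and the demands. The two conditions are
preserved, because $Y=Y'$ or $b=1$. Then sample $S$ at rate $p$ from $z$, and
buy it.

Consider a request that is still unsatisfied, and let $\mu=z(I)\ge1$. We have
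$|S\cap I|<\mu$, and so $z(I\setminus S)\ge3\mu/4$. The \emph{tail} of the
request consists of those $v\in I\setminus S$ for which the elements of
$I\setminus S$ up to and including $v$ have $z$-value at least $\mu/4$. The tail
has $z$-value at least $\mu/2$. Let $X$ be the union of all tails. For the next
round use $z'$, equal to $2z$ on $X$ and zero elsewhere. Then $z'\le1$ and
$z'(I)\ge\mu$, so both conditions hold again.

We claim that $\Ex\,z(X\cap\Omega')\le z(\Omega')/4$ for every prefix $\Omega'$
of the order. Run the red--blue experiment on $\Omega'$. Let
$v\in X\cap\Omega'$ lie in the tail of the request above. Then
$z((I\setminus S)\cap\Omega')\ge\mu/4$. Condition on $v$ being blue. By
Chernoff's and Markov's inequalities, with probability at least $1/2$ there are
at least $p\mu/8$ blue elements in $I$ and at most $12p\Lambda\mu$ in
$Y\cup Y'$. Suppose this happens. Then $I\cap W$ is lopsided, since it has fewer
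than $\mu$ red elements. If $|(Y\cup Y')\cap W|\ge48p\Lambda\mu$, this set is
lopsided too. Otherwise its size is at most $384\Lambda|I\cap W|$. In both cases
$v$ is $(p/8,384\Lambda)$-skewed for the traces of $\Sfam$ on $W$. The claim
follows from~\eqref{eq.ghost} and Lemma~\ref{lem.skew} with $\epsilon=1/16$.

The vector $w$ is a nonnegative combination of indicator vectors of prefixes, so
$\Ex\,w\cdot z'\le w\cdot z/2$. A round costs at most $5p\,w\cdot z$ in
expectation, and $\sum_t(t+1)2^{-t}$ converges. In every round each coordinate
of $z$ is doubled or set to zero, so the number of rounds is polynomial.
\end{proof}

\section{Algorithm for the weighted problem}
\label{sec.alg}

The algorithm has three parts: domination, inflation, and augmentation. By
Lemma~\ref{lem.sep}, the following LP is a relaxation of the problem:
\begin{equation}\label{eq.lp}
\begin{array}{lll}
\text{minimize} & w\cdot x\\
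\text{subject to} & x(Z)\ge k & \text{for the separator $Z$ of every separation},\\
& 0\le x(v)\le1 & \text{for } v\in V.
\end{array}
\end{equation}
It can be solved in polynomial time, since a violated constraint is found by
minimum cut computations. We fix an optimal solution $x$.

\subsection{Computing an $m$-dominating set}
\label{sec.dom}

\begin{lemma}\label{lem.dom}
The minimum weight $m$-dominating set problem in disk graphs has a randomized
constant-factor approximation.
\end{lemma}
\begin{proof}
Following~\cite{Fu}, minimize $w\cdot y$ over $y\in[0,1]^V$ subject to
$y(\Gamma(v)\setminus S)\ge(m-|S|)(1-y(v))$ for all $v\in V$ and
$S\subseteq\Gamma(v)$. This is a relaxation, and its constraints can be checked
by sorting. Let $\Omega=\{v:y(v)\le1/2\}$, and let $z=2y$ on $\Omega$. For
$v\in\Omega$, put $Y_v=\{v\}^+\cap\Omega$ and
$b_v=m-|\Gamma(v)\setminus\Omega|$. The constraint for
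$S=\Gamma(v)\setminus\Omega$ gives $z(Y_v)\ge b_v$. By Lemma~\ref{lem.geom}(a),
Theorem~\ref{thm.net} applies to the requests $(Y_v,Y_v,b_v)$ with $b_v\ge1$.
Output the resulting set together with $V\setminus\Omega$.
\end{proof}

Let $T_0$ consist of this $m$-dominating set, the nodes with $x(v)\ge1/4$, and
the nodes of weight zero. Then $\Ex\,w(T_0)=O(\opt)$. From now on $T_0$ is
fixed, and $U=V\setminus T_0$.

\subsection{Inflating the small cuts}
\label{sec.inflate}

A \emph{$T_0$-cut} is a nonempty set $X\subseteq T_0$ with
$T_0\not\subseteq X^+$. Write $\Gamma_0(X)=\Gamma(X)\cap T_0$ and
$d(X)=k-|\Gamma_0(X)|$. By~\eqref{eq.lp}, every $T_0$-cut satisfies
$x(\Gamma(X)\cap U)\ge d(X)$. A set $P\subseteq U$ is \emph{inflating} if
$|\Gamma(X)\cap P|\ge3d(X)$ for every $T_0$-cut $X$.

\begin{theorem}\label{thm.inflate}
An inflating set of expected weight $O(\log2k)\,w\cdot x$ can be found in
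expected polynomial time.
\end{theorem}

Starting from $P=\emptyset$, the algorithm repeatedly solves the LP
\begin{equation}\label{eq.inflp}
\min\bigl\{w\cdot y:\ y\in[0,1]^{U\setminus P},\ \
y(\Gamma(X))\ge f(X)\text{ for every $T_0$-cut $X$}\bigr\},
\end{equation}
where $f(X)=3d(X)-|\Gamma(X)\cap P|$. Its constraints can be checked by
minimizing a submodular function over $\{X:a\in X\subseteq T_0\setminus\{r\}^+\}$
for each pair of distinct nonadjacent nodes $a,r\in T_0$. Initially the restriction of
$3x$ to $U$ is feasible. Let $L=c_3\log2k$ for a large constant $c_3$.

\begin{algorithm}
\caption{Inflation}\label{alg.inflate}
\begin{algorithmic}
\STATE $P\leftarrow\emptyset$
\WHILE{$P$ is not inflating}
\STATE $y\leftarrow$ an optimal solution of \eqref{eq.inflp}
\STATE move every $v$ with $y(v)\ge1/(4L)$ to $P$, and drop it from $y$
\STATE $S_1\leftarrow$ a sample from $y$ at rate $L$
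\STATE give each $v$ an independent exponential clock of rate $y(v)$
\STATE $S_2\leftarrow$ the nodes whose clocks ring by time $L$
\STATE $P\leftarrow P\cup S_1\cup S_2$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

An iteration costs at most $6L$ times the current LP value in expectation. We
will show that it halves the LP value in expectation. This proves
Theorem~\ref{thm.inflate}; the expected number of iterations is polynomial
because the LP value is at least $\min_{v\in U}w(v)>0$ until $P$ is inflating.

\subsubsection{Grouping the cuts}

The grouping below is used only in the analysis. A $T_0$-cut $X$ is
\emph{extreme} if $d(X)\ge1$ and $d(X')<d(X)$ for every nonempty
$X'\subsetneq X$. Extreme cuts are connected. Every $T_0$-cut $X$ with
$d(X)\ge1$ contains an extreme cut $X'$ with $d(X')\ge d(X)$. Since
$\Gamma(X')\cap U\subseteq\Gamma(X)$, the constraints of the extreme cuts imply
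all others.

A \emph{task} is a triple $\tau=(Q,a,r)$ with $a\in Q\subseteq T_0$ and
$r\in T_0\setminus\{a\}^+$. Its family is
$\Lfam_\tau=\{X:a\in X\subseteq Q,\ r\notin X^+\}$. This family consists of
$T_0$-cuts, and it is closed under union and intersection.

\begin{lemma}\label{lem.tasks}
There is a collection of tasks whose families contain all extreme cuts, and a
partition of it into $\chi\le4k^6$ groups, such that within each group the sets
$Q$ of distinct tasks are nonadjacent.
\end{lemma}
\begin{proof}
Fix $j\in\{1,\dots,k\}$, and consider the intersection graph of the extreme cuts
with $d(X)=j$. Call the union of the cuts in a component of this graph a
\emph{region}. Build a region $Q$ from one of its cuts by repeatedly adding a
cut $X$ that meets the current union $Y$ but is not contained in it. Since $X$
is extreme,
\[
|\Gamma_0(Y\cup X)|\le|\Gamma_0(Y)|+|\Gamma_0(X)|-|\Gamma_0(Y\cap X)|
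\le|\Gamma_0(Y)|-1 .
\]
So $Q=X_1\cup\dots\cup X_h$ with $h\le k$, and $|\Gamma_0(Q)|<k$. Let $H_Q$
consist of the sets $\Gamma_0(X_i)$, one node of each $X_i$, and one node of
$T_0\setminus Q^+$ if there is any. Then $|H_Q|\le k^2+1$.

Every connected $A\subseteq T_0$ that meets $Q^+$ and has
$|\Gamma_0(A)|\le k-j$ meets $H_Q$. Indeed, $A$ meets some $X_i^+$. If it avoids
$\Gamma_0(X_i)$, then $A\subseteq X_i$, and $A=X_i$ because $X_i$ is extreme.

Let $X$ be one of the cuts in the component of $Q$. Taking $A=X$ gives a node
$a\in X\cap H_Q$. There is also a node $r\in H_Q\setminus X^+$. This is clear if
$T_0\not\subseteq Q^+$; otherwise take for $A$ a component of
$G[T_0\setminus X^+]$. So it suffices to use the tasks $(Q,a,r)$ with
$a,r\in H_Q$.

The regions for a given $j$ are disjoint, and each is adjacent to fewer than $k$
others. Hence they split into $k$ classes of pairwise nonadjacent regions. This
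gives at most $k\cdot k\cdot(k^2+1)^2$ groups.
\end{proof}

\subsubsection{Halving the LP value}

Fix an iteration. Let $P$, $f$, and $y$ be as they are just before sampling.
Then $y\le1/(4L)$, and $y$ is feasible for~\eqref{eq.inflp}. The function $f$ is
integral, at most $3k$, and supermodular on each $\Lfam_\tau$. A task $\tau$ is
\emph{finished} if $|\Gamma(X)\cap S_2|\ge f(X)$ for all $X\in\Lfam_\tau$.

\begin{lemma}\label{lem.finish}
Each task is unfinished with probability at most $3ke^{-L}$.
\end{lemma}
\begin{proof}
Let $S(t)$ be the set of nodes whose clocks ring by time $t$. Let $D(t)$ be the
maximum of $0$ and of $f(X)-|\Gamma(X)\cap S(t)|$ over $X\in\Lfam_\tau$. Suppose
$D(t)>0$. By supermodularity, the intersection $X$ of all maximizers is a
maximizer. Feasibility gives $y(\Gamma(X)\setminus S(t))\ge D(t)$. Each node of
$U$ in this set is adjacent to every maximizer, so $D$ drops by one when its
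clock rings. Thus $D$ decreases at rate at least $D$, and
$\Ex D(L)\le3ke^{-L}$.
\end{proof}

Let $U_i=\{v\in U:2^i\le w(v)<2^{i+1}\}$, and define $U_{<i}$ and $U_{\ge i}$
accordingly. Let $\bar y$ be $y$ with its values on $S_1$ set to zero. Put
\[
h_i(X)=f(X)-|\Gamma(X)\cap S_1|-\tfrac14\bar y(\Gamma(X))
-2\bar y(\Gamma(X)\cap U_{<i}).
\]
This is $3k$ minus a nonnegative weight of $\Gamma(X)$, so it is supermodular.
If $h_i$ takes a positive value on $\Lfam_\tau$, let $X_{\tau,i}$ be its
smallest maximizer there. This set is connected, since the component containing
$a$ is also a maximizer. The task $\tau$ \emph{claims} the nodes of
$\Gamma(X_{\tau,i})\cap U_i$, for all such $i$. Let $C_\tau$ be the set of nodes
it claims.

\begin{lemma}\label{lem.claim}
Every $X\in\Lfam_\tau$ satisfies
$f(X)\le|\Gamma(X)\cap S_1|+\frac14\bar y(\Gamma(X))+2\bar y(\Gamma(X)\cap C_\tau)$.
\end{lemma}
\begin{proof}
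Let $g_i(X)=h_i(X)-2\bar y(\Gamma(X)\cap C_\tau\cap U_{\ge i})$. We show
$g_i\le0$ on $\Lfam_\tau$ by downward induction on $i$; the lemma is the case
$U_{<i}=\emptyset$. If $U_{\ge i}=\emptyset$, then $h_i\le0$ because $y$ is
feasible. If $h_i\le0$ on $\Lfam_\tau$, there is nothing to prove. Otherwise let
$X'=X\cap X_{\tau,i}$. Supermodularity gives $h_i(X')\ge h_i(X)$, and hence
$g_i(X')\ge g_i(X)$. All nodes of $\Gamma(X')\cap U_i$ are claimed, so
$g_i(X')=g_{i+1}(X')\le0$.
\end{proof}

The next lemma shows that few nodes are claimed by many tasks. Put
\[
\epsilon=\frac1{512\chi},\qquad s=\lceil51kL\rceil,\qquad
M=\lceil4c_0s^{12}/\epsilon\rceil .
\]
Since $\chi$ and $M$ are polynomial in $k$ and $L$, we can choose $c_3$ so that
$L/8\ge c_1\log(1/\epsilon)$ and $3k\chi Me^{-L}\le1/16$.

\begin{lemma}\label{lem.overload}
Fix $i$ and a group of tasks. Let $O$ be the set of nodes in
$U_{\ge i}\setminus S_1$ that lie in $\Gamma(X_{\tau,i})$ for more than $M$
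tasks $\tau$ of the group. Then $\Ex\,y(O)\le8\epsilon\,y(U_{\ge i})$.
\end{lemma}
\begin{proof}
Consider $X=X_{\tau,i}$, and let $\mu=\bar y(\Gamma(X)\cap U_{\ge i})$. From
$h_i(X)>0$ we get $f(X)\ge1$ and
\[
|\Gamma(X)\cap S_1|<f(X),\qquad \bar y(\Gamma(X))<4f(X),\qquad
\bar y(\Gamma(X)\cap U_{<i})<f(X)/2 .
\]
Also $\bar y(\Gamma(X))\ge f(X)-|\Gamma(X)\cap S_1|/(4L)\ge3f(X)/4$. Hence
$1/4\le f(X)/4\le\mu\le12k$.

Run the red--blue experiment on $U_{\ge i}$, with red set $S_1\cap U_{\ge i}$.
Call $\tau$ \emph{good} if $\Gamma(X)$ contains between $L\mu/2$ and $4L\mu$
blue nodes. It contains fewer than $\min\{4\mu,3k\}$ red nodes. So for a good
task, $\Gamma(X)\cap W$ is lopsided, and its size lies between $L/8$ and $s$.

Let $v\in O$, and condition on $S_1$ and on $v$ being blue. By Chernoff's
inequality, each task with $v\in\Gamma(X_{\tau,i})$ is good with probability at
least $3/4$. So with probability at least $1/2$, more than $M/2$ of these tasks
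are good. Then one of two cases occurs.

In the first case, the good tasks give more than $M/4$ distinct sets
$\Gamma(X_{\tau,i})\cap W$ containing $v$. The sets $X_{\tau,i}$ of the group
are connected and pairwise nonadjacent. By Lemmas~\ref{lem.geom}(b)
and~\ref{lem.known}(i), this case occurs for at most
$4c_0s^{12}|W|/M\le\epsilon|W|$ nodes $v$.

In the second case, three good tasks give the same set. This set belongs to the
family of Lemma~\ref{lem.geom}(c), where $\Omega=W$ and $\Qfam$ consists of the
sets $Q$ of the group. Thus $v$ is $(L/8,1)$-skewed for that family. The sets
$X_{\tau,i}$ depend on the coloring, but the family depends only on $W$. So by
Lemma~\ref{lem.skew}, this case occurs for at most $\epsilon\,\Ex|W|$ nodes in
expectation.

Now~\eqref{eq.ghost} gives
$\Ex\,y(O)\le4\epsilon\,\Ex|W|/L=8\epsilon\,y(U_{\ge i})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.inflate}]
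Call a node \emph{active} if it is not in $S_1$ and is claimed by an unfinished
task. On the nodes outside $P\cup S_1\cup S_2$, let $y'(v)=9y(v)/4$ if $v$ is
active, and $y'(v)=y(v)/4$ otherwise. Then $y'$ is feasible for the next LP.
Indeed, the cuts of a finished task are satisfied by $S_2$. For an unfinished
task we use Lemma~\ref{lem.claim}, noting that a node of $S_2\setminus S_1$ now
contributes $1\ge9y(v)/4$.

An active node $v\in U_i$ either lies in the set $O$ for $i$ and some group, or
is claimed by at most $\chi M$ tasks. The expected contribution to $w\cdot y$ of
nodes of the first kind is at most
\[
\sum_i2^{i+1}\chi\cdot8\epsilon\,y(U_{\ge i})\le32\chi\epsilon\,w\cdot y
=w\cdot y/16 .
\]
The claims depend only on $S_1$, which is independent of $S_2$. So by
Lemma~\ref{lem.finish}, a node claimed by at most $\chi M$ tasks is active with
probability at most $1/16$. Therefore
$\Ex\,w\cdot y'\le(1/4+2/8)\,w\cdot y=w\cdot y/2$, as required.
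\end{proof}

\subsection{Algorithm for the augmentation problem}
\label{sec.augment}

Let $P$ be inflating. In this subsection we prove the following.

\begin{theorem}\label{thm.augment}
Let $T\supseteq T_0\cup P$ and $\kappa(T)=\ell<k$. In randomized polynomial
time, we can find a set $S$ with $\kappa(T\cup S)>\ell$ and expected weight
$O(w\cdot x/(k-\ell))$.
\end{theorem}

A separation is \emph{tight} if $|Z\cap T|=\ell$. We have to cover all tight
separations by nodes outside $T$. The \emph{depth} of a tight separation is
$d=k-|Z\cap T_0|$, which is at least $k-\ell$.

\begin{lemma}\label{lem.depth}
A tight separation $(A,B)$ of depth $d$ satisfies $|Z\cap P|<d$,
$|A\cap P|>2d$, $|B\cap P|>2d$, and $x(Z\setminus T)\ge d/2$.
\end{lemma}
\begin{proof}
The set $Z\cap T\cap U$ has $\ell-(k-d)<d$ nodes, each of $x$-value less than
$1/4$. Since $x(Z\cap U)\ge d$, the first and last bounds follow. By
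Lemma~\ref{lem.sep}, $X=A\cap T_0$ is a $T_0$-cut, and $d(X)\ge d$. So
$\Gamma(X)\subseteq A\cup Z$ contains at least $3d$ nodes of $P$. The same holds
for $B$.
\end{proof}

A \emph{shore} is a set $A$ for which $(A,V\setminus A^+)$ is a tight
separation. If $(A,B)$ is tight, then $A$, $A\cap T$, and every component of
$G[A]$ are shores. So the minimal shores are connected subsets of $T$. Each is
the smallest source side of a minimum node cut between two nodes of $G[T]$, and
hence all can be listed in polynomial time.

\subsubsection{Covering the minimal shores}

\begin{lemma}\label{lem.fresh}
We can find $R\subseteq V\setminus T$ of expected weight $O(w\cdot x/(k-\ell))$
such that every tight separation not covered by $R$ has a node of $R$ on each
side.
\end{lemma}
\begin{proof}
Let $C\ne C'$ be minimal shores whose separations $(C,B)$ and $(C',B')$ both
have depth in $[2^i,2^{i+1})$. By Lemma~\ref{lem.depth}, no side of either
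separation is contained in the separator of the other. So each of $C,B$ meets
$C'\cup B'$, and each of $C',B'$ meets $C\cup B$. It follows that $C\cap C'$ and
$B\cap B'$ are both nonempty, or $C\cap B'$ and $B\cap C'$ are both nonempty. In
the first case Lemma~\ref{lem.uncross} and minimality give $C=C'$, which is
false. In the second case they give $C\subseteq B'$.

Thus the minimal shores in this range of depths are pairwise nonadjacent. By
Lemma~\ref{lem.geom}(b), their sets $Y=\Gamma(C)\setminus T$ form a sparse
family. Apply Theorem~\ref{thm.net} to the requests $(Y,Y,1)$, with $z=2^{1-i}x$
on $V\setminus T$. Let $R$ be the union of the results over all $i$ with
$2^{i+1}>k-\ell$. The costs form a geometric series, which gives the weight
bound.

Each side of a tight separation contains a minimal shore, and this shore has a
neighbor in $R$. That neighbor lies on the same side or in the separator.
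\end{proof}

\subsubsection{Covering the remaining separations}

Fix $r\in R$. Let $\Ffam$ be the family of tight separations $(A,B)$ with
$r\in B$ that are not covered by $R$. By symmetry, it remains to cover $\Ffam$.
We temporarily allow links as well as nodes. Given some nodes and links, the
\emph{residual family} $\Ffam'$ consists of the members of $\Ffam$ that they do
not cover. A \emph{core} is a minimal first side $A$ of a member of $\Ffam'$.

Every core contains a node of $R$. So the cores can be computed by minimum node
cuts between $R$ and $r$. In these computations links are treated as edges,
nodes of $T$ have capacity $1$, nodes of $R$ and the chosen nodes have infinite
capacity, and all other nodes have capacity $0$.

\begin{lemma}\label{lem.core}
If $C$ is a core and $(A,B)\in\Ffam'$, then $C\subseteq A$ or $C\subseteq B$.
\end{lemma}
\begin{proof}
Let $(C,B_C)\in\Ffam'$. Both $B$ and $B_C$ contain $r$. If
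$C\cap A\ne\emptyset$, then $(C\cap A,B_C\cup B)\in\Ffam'$ by
Lemma~\ref{lem.uncross}, so $C\subseteq A$. Suppose $C\cap A=\emptyset$. The
nodes of $R$ lie in neither separator, so $C\cap B$ and $A\cap B_C$ are
nonempty. Lemma~\ref{lem.uncross}, applied to $(C,B_C)$ and $(B,A)$, gives
$(C\cap B,B_C\cup A)\in\Ffam'$. Hence $C\subseteq B$.
\end{proof}

Let $z=4x/(k-\ell)$ on $V\setminus T$. For each core $C$, choose a component
$K_C$ of $G[C]$ and put $Y_C=\Gamma(K_C)\setminus T$. Since $K_C$ is a shore,
Lemma~\ref{lem.depth} gives $z(Y_C)\ge2$. Two distinct cores are \emph{twins} if
$z(Y_C\triangle Y_{C'})\le z(Y_C\cap Y_{C'})$.

\begin{algorithm}
\caption{Covering $\Ffam$}\label{alg.cover}
\begin{algorithmic}
\STATE $F\leftarrow\emptyset$; set the payment of every node to zero
\WHILE{$F$ and the links do not cover $\Ffam$}
\IF{there are twins $C,C'$}
\STATE add a link between $C\cap R$ and $C'\cap R$, and record the request
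$(Y_C,Y_{C'},1)$
\ELSE
\STATE let $N$ be the union of $\Gamma(C)\setminus T$ over all cores $C$
\STATE raise the payment of each node of $N$ at unit rate, until some $v\in N$
has payment $w(v)$
\STATE add $v$ to $F$
\ENDIF
\ENDWHILE
\STATE $S'\leftarrow$ the set given by Theorem~\ref{thm.net} for $z$ and the
recorded requests
\STATE for each link, pick $u\in S'\cap Y_C\cap Y_{C'}$ and move the ends of the
link to neighbors of $u$ in $K_C$ and $K_{C'}$
\FOR{$v\in F$, in reverse order of addition}
\STATE delete $v$ from $F$ if the other nodes of $F$ and the links cover $\Ffam$
\ENDFOR
\STATE output $S'\cup F$
\end{algorithmic}
\end{algorithm}

We first check that Algorithm~\ref{alg.cover} is correct. The two ends of an
existing link lie on the same side of every residual separation. By
Lemma~\ref{lem.core}, the links therefore form a forest on $R$, and the loop has
at most $2n$ iterations.

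Lemma~\ref{lem.core} also shows that a core is nonadjacent to, or contained in,
every core of the same or a later iteration. So all the sets $K_C$ chosen during
the run form a strongly laminar family. By Lemma~\ref{lem.geom}(b), the sets
$Y_C$ form a sparse family. Twins satisfy
$z(Y_C\cup Y_{C'})\le2z(Y_C\cap Y_{C'})$, and hence $z(Y_C\cap Y_{C'})\ge1$. So
Theorem~\ref{thm.net} applies, and $\Ex\,w(S')=O(w\cdot z)$.

When a link between $C$ and $C'$ is added, it covers exactly those residual
separations that have $C$ and $C'$ on opposite sides. This does not depend on
where its ends lie in $C$ and $C'$. Hence moving the ends changes none of the
residual families of the run. From now on, links have their final ends. A
separation covered by a link is covered by the node $u\in S'$ adjacent to both
ends. So the output covers $\Ffam$.

It remains to bound the weight of the final set $F$, which we call $F^*$.
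Consider a time $t$ at which payments are rising. Let $\Ffam_t$ be the residual
family at that time, $\Mfam_t$ the set of its cores, and $N_t$ the set $N$.

\begin{lemma}\label{lem.fewcores}
$|\Mfam_t|\le c_0z(N_t)$.
\end{lemma}
\begin{proof}
Let $\mu\in\{2,4,8,\dots\}$. Two cores with $z(Y_C),z(Y_{C'})\in[\mu,2\mu)$ and
$z(Y_C\triangle Y_{C'})\le\mu/2$ would be twins, and there are no twins at time
$t$. All sets $Y_C$ lie in $N_t$. By Lemma~\ref{lem.known}(ii), at most
$c_0z(N_t)/\mu$ cores have $z(Y_C)\in[\mu,2\mu)$. Now sum over $\mu$.
\end{proof}

\begin{lemma}\label{lem.count}
$|F^*\cap N_t|\le4|\Mfam_t|$.
\end{lemma}
\begin{proof}
Let $F'$ be the set of nodes of $F^*$ added after time $t$. It contains
$F^*\cap N_t$. Let $\Gfam$ consist of the members of $\Ffam_t$ covered by no
link of the whole run. Then $F'$ covers $\Gfam$. Since the nodes are examined in
reverse order, each $v\in F'$ has a \emph{witness} $(A_v,B_v)\in\Gfam$ that is
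covered by $v$ and by no other node of $F'$. Choose the witnesses to maximize
$\sum_v(|A_v|-|B_v|)^2$.

Write $(A,B)\preceq(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$. Suppose that
$u\ne v$ and $A_u\cap A_v\ne\emptyset$. The two separations given by
Lemma~\ref{lem.uncross} lie in $\Gfam$. Each must be covered by $u$ or $v$, and
each of $u,v$ covers only one of them. So they are witnesses of $u$ and $v$ in
some order. Using them would increase the sum unless the old witnesses are
comparable. Thus witnesses with intersecting first sides are comparable, and
$\preceq$ arranges $F'$ in a rooted forest whose leaves are the minimal
witnesses. The leaves have disjoint first sides, each containing a core. So at
most $2|\Mfam_t|$ nodes of $F'$ are roots or have a sibling.

Let $v\in F'\cap N_t$ be the only child of $u$, and let $C\in\Mfam_t$ satisfy
$v\in\Gamma(C)$. We have $v\notin B_u$, since $B_u\subseteq B_v$. As $v$ does
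not cover the witness of $u$, we get $v\in A_u$. Then $C\subseteq A_u$ by
Lemma~\ref{lem.core}. Similarly, every child $v'$ of $v$ has $v\in B_{v'}$, and
so $C\not\subseteq A_{v'}$. Hence the lowest witness whose first side contains
$C$ is that of $v$ or that of $u$. Each core therefore accounts for at most two
such nodes $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.augment}]
Each $v\in F^*$ has payment $w(v)$, and no payment exceeds the weight of its
node. By Lemmas~\ref{lem.fewcores} and~\ref{lem.count},
\[
w(F^*)=\int|F^*\cap N_t|\,dt\le4c_0\int z(N_t)\,dt\le4c_0\,w\cdot z .
\]
The set $S=R\cup S'\cup F^*$ avoids $T$, covers every tight separation, and has
expected weight $O(w\cdot x/(k-\ell))$.
\end{proof}

\subsection{Combined algorithm}

\begin{proof}[Proof of Theorem~\ref{thm.alg}]
Compute $T_0$ as in Section~\ref{sec.dom} and $P$ by
Theorem~\ref{thm.inflate}. Start with $T=T_0\cup P$. While $\kappa(T)<k$, add
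to $T$ the set given by Theorem~\ref{thm.augment}. The final set contains an
$m$-dominating set, so it is $m$-dominating. It is $k$-connected by
Lemma~\ref{lem.sep}. Since $w\cdot x\le\opt$, its expected weight is at most
\[
O(\opt)+O(\log2k)\cdot\opt+\sum_{\ell=0}^{k-1}O\Bigl(\frac{\opt}{k-\ell}\Bigr)
=O(\log2k)\cdot\opt . \qedhere
\]
\end{proof}

By Lemma~\ref{lem.sep}, every superset of a $(k,k)$-CDS is a $(k,k)$-CDS. Giving
weight zero to a prescribed set therefore yields the following.

\begin{corollary}
In disk graphs, a $k$-dominating set can be extended to a $k$-connected set at
expected weight $O(\log2k)$ times the optimum. Achieving a factor $c\log k$ is
NP-hard, even if the given set is $(k-1)$-connected.
\end{corollary}

\section{Conclusion}
\label{sec.conclusion}

We have shown that the weighted $(k,m)$-CDS problem with $k\le m$ has
approximability $\Theta(\log k)$ in disk graphs. The lower bound applies to
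randomized algorithms as well, unless $\mathrm{NP}=\mathrm{RP}$. It uses unequal
radii and a value of $k$ that grows with the instance, so it does not cover unit
disk graphs or constant $k$.

The analysis of the algorithm depends on the geometry only through
Lemma~\ref{lem.geom}. It therefore extends to every class of graphs for which
that lemma holds. Our constants are large, and the algorithm is randomized and
uses the ellipsoid method. A deterministic combinatorial algorithm with the same
guarantee would be of interest.

\end{document}
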